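\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\sE}{E}
\DeclareMathOperator{\sP}{P}
\DeclareMathOperator{\sI}{I}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Prophet inequalities for absolute values of sums,\\ and the constant $\pi/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $S_k$ be the partial sums of independent real random variables with mean zero. We study the least constant $C$ in the inequality $\sE\max_{k\leq n}|S_k|\leq C\sE|S_n|$. Brownian motion shows that $C\geq\pi/2$, while the known upper bounds are $2$ in general (Choi and Klass) and $2-1/n$ for i.i.d.\ summands (Klass). It is shown that $\pi/2$ is the exact constant for symmetric L\'evy processes, for summands with nonnegative characteristic functions, and for symmetric unimodal summands. For i.i.d.\ symmetric summands, the best constant over all distributions lies between $\pi/2-2n^{-1/2}$ and $\pi/2-cn^{-1/2}$ for all large $n$, where $c>0$ is absolute. Without symmetry the exact constant is not found, but the bound $2$ is lowered to $23/12$ in general and to $7/4$ in the i.i.d.\ case.
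\end{abstract}

\section{Introduction}

Suppose a contract pays the absolute value of the change in a price since the contract was written, and its holder may cash it on any one of the next $n$ days. Let the daily changes $X_1,\dots,X_n$ be independent with mean zero, and put $S_0=0$ and $S_k=X_1+\dots+X_k$. Since $|S_k|$ is a submartingale, the holder can do no better than to wait until the last day, for an expected return of $\sE|S_n|$. A prophet, who sees the whole path in advance, receives
\[
M_n:=\max_{0\leq k\leq n}|S_k|.
\]
This paper concerns the least constant $C$ for which
\begin{equation}
\sE M_n\leq C\sE|S_n|.
\label{eq:problem}
\end{equation}

For general martingales there is no such constant, but Doob (1953, Chapter VII) showed that independent increments allow $C=8$. For symmetric summands, L\'evy's inequality gives $C=2$. Klass (1989) proved that $\sE\max_k S_k^+\leq(2-1/n)\sE S_n^+$ in the i.i.d.\ case, and Choi and Klass (1997) proved that $\sE\max_k S_k^+\leq 2\sE S_n^+$ in general. Applying these results to $S_k$ and $-S_k$ gives $C=2-1/n$ and $C=2$, respectively. To my knowledge these are the best published bounds for \eqref{eq:problem}, even for symmetric summands.

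The one-sided constant $2$ cannot be reduced. However, adding two one-sided inequalities counts some paths twice, and for Brownian motion the ratio in \eqref{eq:problem} is only $\pi/2$. The natural conjecture is that $\pi/2$ is the best constant. (I recall this conjecture being credited to J.~M.~Harrison in connection with Klass's work; that attribution is from memory.) Brownian motion is not always extremal in problems of this kind. Graversen and Peskir (1998) conjectured that it is extremal for Rademacher sums when $\sE|S_n|$ is replaced by the standard deviation, and Peskir (preprint) showed that this is false.

There are two obstacles to proving \eqref{eq:problem} with $C=\pi/2$. First, the reflection principle for two barriers produces an alternating series. When a walk overshoots the barriers, each reflection yields only an inequality, and every second inequality points the wrong way. Second, the worst distribution may depend on $n$ and need not have a variance, so the invariance principle gives no upper bound.

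Section \ref{notation} introduces the function that solves the Brownian problem and computes its Fourier representation. In Section \ref{sharp} this representation turns the overshoot errors into integrals of nonnegative functions against characteristic functions, which settles the problem for symmetric L\'evy processes. Running the argument backward in time settles it for symmetric unimodal summands. Section \ref{walks} treats arbitrary i.i.d.\ symmetric summands. There, \eqref{eq:problem} is proved with $C=\pi/2$ for all $n$ beyond an absolute constant, and the best constant is shown to approach $\pi/2$ at the exact rate $n^{-1/2}$.

The remaining cases of the conjecture are not settled here. For them, Section \ref{centered} gives the constants $5/3$ (symmetric summands), $7/4$ (i.i.d.\ summands) and $23/12$ (in general). Section \ref{examples} contains the lower bounds and some examples that mark the limits of the methods.

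\section{Notation and the reflection function} \label{notation}

All summands are independent and integrable, and $\varphi_k$ denotes the characteristic function of $X_k$. When $n$ is fixed, write
\[
S:=S_n,\qquad U:=\max_{0\leq j\leq n}S_j,\qquad L:=\max_{0\leq j\leq n}(-S_j),
\]
so that $M_n=\max\{U,L\}$. The past and future extremes of the path are denoted by
\[
p_k:=\max_{0\leq j<k}S_j,\qquad p_k':=\min_{0\leq j<k}S_j,\qquad
q_k:=\max_{k\leq j\leq n}S_j,\qquad q_k':=\min_{k\leq j\leq n}S_j.
\]

For real $z$ and $m\geq 0$, define
\begin{equation}
F(z,m):=m+2\sum_{j=0}^\infty(-1)^j\left(\frac{|z|}{2j+1}-m\right)^+.
\label{eq:F}
\end{equation}
This function comes from repeated reflection. If $W$ is a standard Brownian motion and $0\leq x\leq m$, then
\begin{equation}
\sE\max\Big\{m,\ \max_{s\leq t}|x+W_s|\Big\}=\sE F(x+W_t,m);
\label{eq:Brownian}
\end{equation}
see Peskir (preprint). Equation \eqref{eq:Brownian} will be needed only to show that bounds are sharp.

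Put $s(t):=\sgn(\cos t)$. Part (c) of the following lemma extends the formula $|z|=(2/\pi)\int_0^\infty(1-\cos\omega z)\omega^{-2}\,d\omega$, familiar from Haagerup's (1981) work on Khintchine's inequality.

\begin{lemma} \label{lem:F}
(a) $F(z,0)=\frac{\pi}{2}|z|$, and $F(z,m)=m$ for $|z|\leq m$. Moreover, $F(z,m)\leq m+2(|z|-m)^+$, with equality for $|z|\leq 3m$.

(b) $F$ is Lipschitz, and it is even in $z$ and nondecreasing in $|z|$. For $m>0$, off the rays $|z|=(2j+1)m$, its partial derivatives satisfy $|F_z|\leq 2$ and $F_m(z,m)=s(\pi z/(2m))$.

(c) For all $z$ and all $m\geq 0$,
\begin{equation}
F(z,m)=\int_0^\infty\frac{1-s(\omega m)\cos\omega z}{\omega^2}\,d\omega.
\label{eq:Fourier}
\end{equation}
\end{lemma}

\noindent {\em Proof.} The series in \eqref{eq:F} alternates, and its terms decrease in absolute value. This gives (a), and also uniform convergence on bounded sets, so that $F$ is continuous. For $m>0$ the sum is finite. If exactly $J$ of its terms are nonzero and $z>0$, then $F_z=2\sum_{j<J}(-1)^j/(2j+1)\in[0,2]$ and $F_m=(-1)^J$. This gives (b).

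For $m=0$, (c) is the formula quoted above. For $m>0$, write the numerator in \eqref{eq:Fourier} as $\{1-s(\omega m)\}+s(\omega m)(1-\cos\omega z)$. The first part contributes
\[
\frac{4m}{\pi}\sum_{i=0}^\infty\left(\frac{1}{4i+1}-\frac{1}{4i+3}\right)=m.
\]
In the second part, insert the series $s(t)=\frac4\pi\sum_{j\geq0}\frac{(-1)^j}{2j+1}\cos((2j+1)t)$, whose partial sums are uniformly bounded. Dominated convergence and the identity
\[
\int_0^\infty\cos(\omega b)\,\frac{1-\cos\omega z}{\omega^2}\,d\omega=\frac{\pi}{2}(|z|-b)^+,\qquad b\geq 0,
\]
then produce the sum in \eqref{eq:F}. $\Box$

\section{Inequalities with the constant $\pi/2$} \label{sharp}

We begin with an exact formula for the difference between the two sides of the conjectured inequality. For $0\leq m\leq x$ and $\omega>0$, let
\[
\gamma(m,x;\omega):=\frac{\{s(\omega x)-s(\omega m)\}\cos\omega x}{\omega^2}
=\frac{|\cos\omega x|-s(\omega m)\cos\omega x}{\omega^2}.
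\]
The second expression shows that $\gamma\geq 0$. Define $g_k(\omega):=\sE\gamma(M_{k-1},M_k;\omega)$.

\begin{lemma} \label{lem:identity}
If $X_1,\dots,X_n$ are symmetric, then
\begin{equation}
\frac{\pi}{2}\sE|S_n|-\sE M_n=\sum_{k=1}^n\int_0^\infty g_k(\omega)\prod_{i=k+1}^n\varphi_i(\omega)\,d\omega.
\label{eq:identity}
\end{equation}
Furthermore, $g_k\geq 0$ and $\int_0^\infty g_k(\omega)\,d\omega\leq\sE(M_k-M_{k-1})$.
\end{lemma}

\noindent {\em Proof.} By Lemma \ref{lem:F}(a), $F(S_n,M_0)=\frac\pi2|S_n|$ and $F(S_n,M_n)=M_n$. Telescoping and using \eqref{eq:Fourier}, we obtain
\[
\frac\pi2|S_n|-M_n=\sum_{k=1}^n\int_0^\infty\frac{s(\omega M_k)-s(\omega M_{k-1})}{\omega^2}\,\cos(\omega S_n)\,d\omega.
\]
The $k$-th integrand vanishes when $\omega M_k<\pi/2$. Its absolute value therefore has integral at most $4M_k/\pi$, and Fubini's theorem applies. The integrand also vanishes unless $M_k>M_{k-1}$, and in that case $|S_k|=M_k$. On this event, by symmetry,
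\[
\sE(\cos\omega S_n\,|\,X_1,\dots,X_k)=\cos(\omega M_k)\prod_{i=k+1}^n\varphi_i(\omega).
\]
This proves \eqref{eq:identity}. Finally, by parts (a) and (c) of Lemma \ref{lem:F},
\[
\int_0^\infty\gamma(m,x;\omega)\,d\omega=F(x,m)-F(x,x)\leq x-m. \qquad\Box
\]

Recall that a distribution is symmetric unimodal if it is a mixture of uniform distributions on intervals $[-c,c]$, $c\geq 0$. By a theorem of Wintner (1938), this class is closed under convolution.

\begin{theorem} \label{thm:sharp}
Let $X_1,\dots,X_n$ be symmetric, and assume that either

(a) each $\varphi_k$ is nonnegative; or

(b) each $X_k$ is unimodal.

\noindent Then $\sE M_n\leq\frac\pi2\sE|S_n|$. In neither case can $\pi/2$ be replaced by a smaller constant valid for all $n$.
\end{theorem}

\noindent {\em Proof.} Under (a), every term on the right side of \eqref{eq:identity} is nonnegative.

Under (b), we telescope from the other end of the path. For $u\geq l$, put
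\[
\Psi(u,l):=\tfrac12\{F(u,r)+F(l,r)\},\qquad\mbox{where } r=(u-l)/2.
\]
Then $\Psi(z,z)=\frac\pi2|z|$. If $l\leq0\leq u$, then $\Psi(u,l)=\max\{u,-l\}$. Indeed, if (say) $u\geq -l$, then $|l|\leq r\leq u\leq 2r$, so $F(l,r)=r$ and $F(u,r)=2u-r$. Consequently,
\begin{equation}
M_n-\frac\pi2|S_n|=\sum_{k=1}^n\{\Psi(q_{k-1},q_{k-1}')-\Psi(q_k,q_k')\}.
\label{eq:backward}
\end{equation}

Since $u=l+2r$, Lemma \ref{lem:F}(b) shows that $F_m(u,r)=-F_m(l,r)$. Hence the terms involving $F_m$ cancel when $\Psi$ is differentiated, leaving
\[
\partial_u\Psi=\tfrac12F_z(u,r),\qquad \partial_l\Psi=\tfrac12F_z(l,r).
\]
On each line parallel to an axis, the corresponding formula holds at all but countably many points. As $\Psi$ is Lipschitz, the formulas may be integrated.

Fix $k$, and let $Y:=S_{k-1}$. The differences $q_k-Y$ and $q_k'-Y$ are functions of $X_k,\dots,X_n$, so we may condition on them without changing the distribution of $Y$. If $Y>q_k$, the $k$-th term of \eqref{eq:backward} equals
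\[
\frac12\int_0^{Y-q_k}F_z\Big(Y-t,\ \frac{Y-q_k'-t}{2}\Big)\,dt.
\]
Here the upper limit and the second argument of $F_z$ are fixed by the conditioning. For fixed $r,t>0$ and $Y$ uniform on $[-c,c]$,
\[
\sE F_z(Y-t,r)=\frac{F(|c-t|,r)-F(c+t,r)}{2c}\leq 0.
\]
For $Y\equiv0$ we have $F_z(-t,r)\leq0$. The same sign therefore holds for every symmetric unimodal $Y$, and by Wintner's theorem $S_{k-1}$ is such a variable. So the term has nonpositive conditional expectation. The case $Y<q_k'$ follows on replacing the path by its negative, and in the remaining case the term is zero. Taking expectations in \eqref{eq:backward} gives the inequality.

Normal summands satisfy both (a) and (b), and Example \ref{ex:normal} shows that their ratio tends to $\pi/2$. $\Box$

\begin{corollary} \label{cor:Levy}
Let $(Z_t)$ be a symmetric L\'evy process with $\sE|Z_1|<\infty$. Then for every $t>0$,
\[
\sE\sup_{s\leq t}|Z_s|\leq\frac\pi2\sE|Z_t|,
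\]
and equality holds for Brownian motion.
\end{corollary}

\noindent {\em Proof.} Divide $[0,t]$ into $2^j$ equal intervals. The increments of $Z$ over these intervals are symmetric and infinitely divisible, so their characteristic functions are positive. Apply Theorem \ref{thm:sharp}(a) and let $j\to\infty$, using right-continuity and monotone convergence. The equality is \eqref{eq:Brownian} with $x=m=0$. $\Box$

\begin{remark}
{\rm
The proof does not use stationarity of the increments. In particular, if arbitrary i.i.d.\ symmetric price changes arrive according to an independent Poisson process, homogeneous or not, then the constant $\pi/2$ is valid for every deadline.
}
\end{remark}

\section{Symmetric random walks} \label{walks}

In this section the $X_k$ are i.i.d.\ and symmetric, with characteristic function $\varphi$. Nothing is assumed about the sign of $\varphi$, so terms of \eqref{eq:identity} can be negative. We shall add the identities for two consecutive horizons, which cancels most of the negative contribution, and then show that the positive contribution outweighs what is left.

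Write $f_k:=\sE M_k$ and $\delta_k:=M_k-M_{k-1}$.

\begin{lemma} \label{lem:records}
(a) $f_k-f_{k-1}\leq f_k/k$ for all $k\geq1$.

(b) $\sE\sum_{k=1}^nM_k\sI(\delta_k>0)\leq4\sqrt n\,f_n$.
\end{lemma}

\noindent {\em Proof.} (a) For $i\leq k$, let $S^{(i)}$ be the walk with $X_i$ replaced by $0$. Then $\sum_{i\leq k}S_j^{(i)}=(k-1)S_j$ for $j\leq k$, and $\max_{j\leq k}|S_j^{(i)}|$ is distributed as $M_{k-1}$. Hence $(k-1)f_k\leq kf_{k-1}$.

(b) Let $N_i$ count the indices $k\in(i,n]$ for which $S_k$ is strictly above, or strictly below, all of $S_i,\dots,S_{k-1}$. Every $k>i$ with $\delta_k>0$ is counted, so
\[
\sum_{k=1}^nM_k\sI(\delta_k>0)=\sum_{i=1}^n\delta_i\sum_{k=i}^n\sI(\delta_k>0)\leq\sum_{i=1}^n\delta_i(1+N_i).
\]
Note that $N_i$ is independent of $\delta_i$.

Sparre Andersen (1954) showed that $\sP(S_1>0,\dots,S_j>0)=\binom{2j}{j}4^{-j}$ for continuous symmetric steps. For general symmetric steps the same quantity is an upper bound, as one sees by adding small normal variables and applying Fatou's lemma. Since $\binom{2j}{j}4^{-j}\leq(\pi j)^{-1/2}$, reversing the order of the steps gives $\sE N_i\leq2\sum_{j\leq n}(\pi j)^{-1/2}\leq4\sqrt{n/\pi}$. Thus $1+\sE N_i\leq4\sqrt n$, and (b) follows. $\Box$

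\begin{theorem} \label{thm:walk}
Let $X_1,X_2,\dots$ be i.i.d.\ and symmetric.

(a) For all $n\geq2$,
\[
\left(1-\frac{5+\log n}{4n}\right)\sE M_n\leq\frac\pi2\sE|S_n|.
\]

(b) There are constants $c>0$ and $n_0$, not depending on the distribution of $X_1$, such that for all $n\geq n_0$,
\[
\sE M_n\leq\left(\frac\pi2-\frac{c}{\sqrt n}\right)\sE|S_n|.
\]
\end{theorem}

\noindent {\em Proof.} Fix $n\geq2$. Discarding the case $X_1\equiv 0$ and rescaling, we may assume that $f_n=1$. Put $\Delta_k:=\frac\pi2\sE|S_k|-f_k$. Since $\sE|S_k|$ is nondecreasing, Lemma \ref{lem:records}(a) gives $\Delta_n\geq\Delta_{n-1}-1/n$. Hence, by \eqref{eq:identity},
\[
2\Delta_n\geq\Delta_n+\Delta_{n-1}-\frac1n=\sum_{k=1}^n\int_0^\infty g_kw_k\,d\omega-\frac1n,
\]
where $w_n:=1$ and $w_k:=\varphi^{n-k-1}(1+\varphi)$ for $k<n$.

If $k=n$ or $n-k$ is odd, then $w_k\geq0$. Otherwise $w_k\geq-1/(2(n-k))$, because $t^j(1-t)\leq1/(2(j+1))$ for $0\leq t\leq1$ and $j\geq1$. By Lemma \ref{lem:identity}, the negative parts of the $w_k$ contribute at most
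\[
\sum_{\substack{1\leq k<n\\ n-k\ \mathrm{even}}}\frac{f_k-f_{k-1}}{2(n-k)}\leq\frac1n+\frac2n\sum_{1\leq i\leq n/2}\frac1{4i}\leq\frac{3+\log n}{2n}.
\]
Here the terms with $k\leq n/2$ were summed by telescoping, and the others were bounded using $f_k-f_{k-1}\leq2/n$. It follows that
\begin{equation}
2\Delta_n\geq Q-\frac{5+\log n}{2n},\qquad\mbox{where } Q:=\sum_{k=1}^n\int_0^\infty g_kw_k^+\,d\omega.
\label{eq:Q}
\end{equation}
Since $Q\geq0$, this proves (a).

For (b) we need a lower bound for $Q$. We first bound $w_k$ at low frequencies. For $0\leq\omega\leq1/2$,
\[
1-\varphi(\omega)^n=\sE(1-\cos\omega S_n)\leq\omega\sE|S_n|\leq1/2.
\]
By continuity $\varphi$ is positive on $[0,1/2]$, and so $1-\varphi\leq(\log2)/n$ there. The inequality $1-\cos13t\leq169(1-\cos t)$ now gives $1-\varphi\leq118/n$ on $[0,2\pi]$. Thus, if $n\geq236$,
\begin{equation}
w_k(\omega)\geq\varphi(\omega)^n\geq e^{-236},\qquad0\leq\omega\leq2\pi,\quad 1\leq k\leq n.
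\label{eq:low}
\end{equation}

Next we bound $\gamma$ at the same frequencies. Let $0\leq m<x$ with $x>1/2$, and put $m':=\max\{m,x/2\}$. For $a\in(m',x)$, the number $\omega=\pi/(2a)$ lies in $(0,2\pi)$, and $s(\omega m)=1$ while $s(\omega x)=-1$. Moreover,
\[
|\cos\omega x|=\sin\left(\frac\pi2\cdot\frac{x-a}{a}\right)\geq\frac{x-a}{a}\geq\frac{x-a}{x}.
\]
Changing variables from $\omega$ to $a$ and using $x-m'\geq(x-m)/2$, we obtain
\begin{equation}
\int_0^{2\pi}\gamma(m,x;\omega)\,d\omega\geq\frac4\pi\int_{m'}^x\frac{x-a}{x}\,da\geq\frac{(x-m)^2}{2\pi x}.
\label{eq:gamma-lower}
\end{equation}

Finally, $\sum_k\delta_k\sI(M_k>1/2)\geq M_n-1/2$, and the right side has mean $1/2$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:records}(b),
\[
\frac14\leq4\sqrt n\,\sE\sum_{k=1}^n\frac{\delta_k^2}{M_k}\sI(M_k>1/2).
\]
Together with \eqref{eq:low} and \eqref{eq:gamma-lower}, this yields $Q\geq4c/\sqrt n$ for $n\geq236$, where $c:=e^{-236}/(128\pi)$.

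Choose $n_0\geq236$ so that $(5+\log n)/(2n)\leq2c/\sqrt n$ for all $n\geq n_0$. For such $n$, \eqref{eq:Q} gives $\Delta_n\geq c/\sqrt n\geq c\sE|S_n|/\sqrt n$, which is (b). $\Box$

\bigskip
Combining Theorem \ref{thm:walk}(b) with Example \ref{ex:normal} gives the following.

\begin{corollary} \label{cor:limit}
Let $C_n$ be the supremum of $\sE M_n/\sE|S_n|$ over all nondegenerate, integrable, symmetric step distributions. Then for $n\geq n_0$,
\[
\frac\pi2-\frac2{\sqrt n}\leq C_n\leq\frac\pi2-\frac c{\sqrt n}.
\]
In particular, $C_n\to\pi/2$.
\end{corollary}

\begin{remark}
{\rm
The value of $n_0$ supplied by the proof is enormous. For moderate $n$, the useful bounds are Theorem \ref{thm:walk}(a) and Theorem \ref{thm:centered}(c) below.
}
\end{remark}

\section{Inequalities for arbitrary centered summands} \label{centered}

From here on the $X_k$ are assumed only to have mean zero. Reflection is then unavailable, and in its place we use the following fact. If $H_k$ is a bounded function of the summands other than $X_k$, then
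\begin{equation}
\sE\sum_{k=1}^nH_kX_k=0.
\label{eq:orthogonal}
\end{equation}
Choi and Klass (1997) observed that their inequalities need only this property. We apply it to functions of $p_k$, $p_k'$, $q_k-S$ and $q_k'-S$, none of which involves $X_k$.

Define
\[
A:=U-S^+,\qquad B:=L-S^-,\qquad V:=A-B=U-L-S.
\]
Both $A$ and $B$ are nonnegative, and replacing the path by its negative interchanges them. The first inequality in the next lemma is the Choi--Klass bound, which the proof recovers.

\begin{lemma} \label{lem:one-sided}
$\sE A\leq\frac12\sE|S|$, and $\sE[A+3\min\{A,S^+\}]\leq\sE|S|$.
\end{lemma}

\noindent {\em Proof.} Fix $\kappa\in(0,1]$, and let $H_k:=\sI(\kappa p_k\leq q_k-S)$. Since $p_1=0$, $p_k$ is nondecreasing and $q_k$ is nonincreasing, the indices with $H_k=1$ form a set $\{1,\dots,\tau\}$ with $\tau\geq1$. Thus \eqref{eq:orthogonal} says that $\sE S_\tau=0$. We claim that
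\begin{equation}
S_\tau\geq\min\{(U-S)/\kappa,\ S+\kappa U\}.
\label{eq:tau}
\end{equation}
Choose $\sigma$ with $S_\sigma=U$.

(i) If $\tau<\sigma$, then $q_\tau=q_{\tau+1}=U$, so $\kappa p_\tau\leq U-S<\kappa p_{\tau+1}$. Hence $S_\tau=p_{\tau+1}>(U-S)/\kappa$.

(ii) If $\tau=\sigma$, then $S_\tau=U$. Either $U\geq(U-S)/\kappa$, or else $U>S+\kappa U$.

(iii) If $\tau>\sigma$, then $p_\tau=U$ and $q_\tau\geq S+\kappa U$. Either $\tau=n$, or $q_{\tau+1}<S+\kappa U\leq q_\tau$. In both cases $S_\tau=q_\tau$.

This proves \eqref{eq:tau}. Its right side equals $A-S^-$ when $\kappa=1$, and $\frac12A+\frac32\min\{A,S^+\}-S^-$ when $\kappa=1/2$. Since $\sE S^-=\frac12\sE|S|$, the lemma follows. $\Box$

\bigskip
The improvement on the constant $2$ comes from the next inequality, which involves both sides of the path.

\begin{lemma} \label{lem:two-sided}
$\sE(|V|-|S|)^+\leq\frac12\sE|S|$.
\end{lemma}

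\noindent {\em Proof.} Let $T_k:=p_k+p_k'-q_k-q_k'+2S$, which does not involve $X_k$. By \eqref{eq:orthogonal}, it suffices to show that on every path,
\begin{equation}
\sum_{k=1}^nX_k\sgn T_k\leq|S|-2(|V|-|S|)^+.
\label{eq:pathwise}
\end{equation}
Both sides are unchanged when the path is replaced by its negative, so assume that $S\geq0$. Since $\sgn T=1-\sI(T\leq0)-\sI(T<0)$, it is enough to prove that
\begin{equation}
\sum_{k\in K}X_k\geq(|V|-S)^+
\label{eq:runs}
\end{equation}
when $K$ is either of the sets $\{k:T_k\leq0\}$ and $\{k:T_k<0\}$.

Split $K$ into maximal runs $\{i+1,\dots,j\}$. Such a run contributes $S_j-S_i$ to the sum. If $j<n$, then $T_j\leq0\leq T_{j+1}$ and $T_j<T_{j+1}$. Changes in $p'$ and $q'$ can only decrease $T$, so
\begin{equation}
S_j=p_{j+1}>p_j\qquad\mbox{or}\qquad S_j=q_j>q_{j+1}.
\label{eq:up}
\end{equation}
Similarly, if $i>0$, then $T_i\geq0\geq T_{i+1}$, and
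\begin{equation}
S_i=p_{i+1}'<p_i'\qquad\mbox{or}\qquad S_i=q_i'<q_{i+1}'.
\label{eq:down}
\end{equation}
If $S_j=p_{j+1}$ or $S_i=q_i'$, then $S_j\geq S_i$. In all other cases, $S_j\geq S\geq0\geq S_i$. Thus every run contributes a nonnegative amount. It remains to find, when $|V|>S$, one run that contributes at least $|V|-S$.

Suppose first that $V>S$, so that $|V|-S=U-L-2S>0$. Then $U=S_\sigma$ for some $0<\sigma<n$. Hence $T_1\leq2S-U+L<0$ and $T_n\geq U-L>0$, so the first run has $i=0$ and $j<n$.

(i) If $j<\sigma$, then $q_j=q_{j+1}=U$, and \eqref{eq:up} gives $S_j=p_{j+1}$. From $T_{j+1}\geq0$ we get $S_j\geq U+q_{j+1}'-p_{j+1}'-2S\geq U-L-2S$.

(ii) If $j=\sigma$, then $S_j=U$.

(iii) If $j>\sigma$, then $p_j=p_{j+1}=U$, and \eqref{eq:up} gives $S_j=q_j$. From $T_j\leq0$ we get $S_j\geq U+p_j'-q_j'+2S\geq U-L+S$.

In each case $S_j\geq|V|-S$.

Suppose next that $V<-S$, so that $|V|-S=L-U>0$. Then $-L=S_\rho$ for some $0<\rho<n$. Hence $T_1\geq2S-U+L>0$ and $T_n\leq U-L<0$, so the last run has $i>0$ and $j=n$.

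(i) If $i<\rho$, then $q_i'=q_{i+1}'=-L$, and \eqref{eq:down} gives $S_i=p_{i+1}'$. From $T_{i+1}\leq0$ we get $S_i\leq q_{i+1}-L-p_{i+1}-2S\leq U-L-2S$.

(ii) If $i=\rho$, then $S_i=-L$.

(iii) If $i>\rho$, then $p_i'=p_{i+1}'=-L$, and \eqref{eq:down} gives $S_i=q_i'$. From $T_i\geq0$ we get $S_i\leq p_i-L-q_i+2S\leq U-L+S$.

In each case $S-S_i\geq L-U$. This proves \eqref{eq:runs}. $\Box$

\begin{theorem} \label{thm:centered}
Let $X_1,\dots,X_n$ be independent with mean zero.

(a) In general, $\sE M_n\leq\frac{23}{12}\sE|S_n|$.

(b) If the $X_k$ are identically distributed, then $\sE M_n\leq\frac74\sE|S_n|$.

(c) If the $X_k$ are symmetric, then $\sE M_n\leq\frac53\sE|S_n|$.
\end{theorem}

\noindent {\em Proof.} (a) On every path,
\begin{equation}
M_n-|S|\leq\frac{A+B}{2}+\frac{\min\{A,S^+\}+\min\{B,S^-\}}{2}+\frac{(|V|-|S|)^+}{2}.
\label{eq:combine}
\end{equation}
To see this, assume without loss of generality that $S\geq0$. The left side is then $\max\{A,B-S\}$. The bound for $A$ follows from $A-B\leq\min\{A,S\}+(A-B-S)^+$, and the bound for $B-S$ follows from $B-A-2S\leq(B-A-S)^+$.

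By Lemma \ref{lem:one-sided},
\[
\tfrac12\sE[A+\min\{A,S^+\}]=\tfrac13\sE A+\tfrac16\sE[A+3\min\{A,S^+\}]\leq\tfrac13\sE|S|,
\]
and the same holds with $B$ and $S^-$ in place of $A$ and $S^+$. Lemma \ref{lem:two-sided} and \eqref{eq:combine} now give the constant $1+\frac13+\frac13+\frac14=\frac{23}{12}$.

(b) Reversing the order of the summands shows that $M_n':=\max_k|S-S_k|=\max\{U-S,L+S\}$ has the same distribution as $M_n$. Since $U+L=A+B+|S|$,
\[
M_n+M_n'=U+L+\tfrac12(|V+S|+|V-S|)=2|S|+A+B+(|V|-|S|)^+.
\]
By the two lemmas, the right side has expectation at most $\frac72\sE|S|$.

(c) We use the inequality $M_n-|S|\leq(U-|S|)^++(L-|S|)^+$. The reversed walk $S_{n-k}-S$, $0\leq k\leq n$, has independent symmetric steps, maximum $D:=U-S$, and final value $-S$. Reflecting it after it first exceeds a level $y>0$ shows that
\[
\sP(D>y,\ -S<y/2)\leq\sP(-S>3y/2).
\]
Since $U-|S|=D-2S^-$, integration over $y>0$ gives $\sE(U-|S|)^+\leq\frac23\sE S^-=\frac13\sE|S|$. The same bound holds for $L$. $\Box$

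\section{How good are the constants?} \label{examples}

The first example supplies the lower bounds used in Sections \ref{sharp} and \ref{walks}.

\begin{example} \label{ex:normal}
{\rm
Let $S_k=W_k$, where $W$ is a standard Brownian motion, so that $\sE|S_n|=\sqrt{2n/\pi}$. Kac's (1954) formula for walks with i.i.d.\ steps, $\sE U=\sum_{k\leq n}\sE S_k^+/k$, gives
\[
\sE U=\sum_{k=1}^n\frac1{\sqrt{2\pi k}}\geq\sqrt{\frac{2n}\pi}-\sqrt{\frac2\pi}=\sE\max_{t\leq n}W_t-\sqrt{\frac2\pi}.
\]
The same estimate holds for $L$. Hence, by \eqref{eq:Brownian},
\[
\sE M_n\geq\sE\max_{t\leq n}|W_t|-2\sqrt{\frac2\pi}=\left(\frac\pi2-\frac2{\sqrt n}\right)\sE|S_n|.
\]
}
\end{example}

Thus each of the three best constants in Theorem \ref{thm:centered} is at least $\pi/2\doteq1.5708$. The next example shows that very short walks already come close to this value.

\begin{example} \label{ex:two-step}
{\rm
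Let $\xi_1,\xi_2$ be independent Bernoulli variables with mean $\theta\in(0,1)$, and put $X_1=\theta-\xi_1$ and $X_2=\xi_2-\theta$. Checking the four paths gives
\[
\sE|S_2|=2\theta(1-\theta),\qquad\sE M_2=3\theta(1-\theta),\qquad\sE(|V|-|S|)^+=\theta(1-\theta).
\]
The ratio is therefore $3/2$ for every $\theta$, and Lemma \ref{lem:two-sided} holds with equality. The one-sided ratio $\sE U/\sE S_2^+$ equals $2-\theta$, so the Choi--Klass constant is approached on one side as $\theta\downarrow0$. Theorem \ref{thm:centered}(a) shows that no gain of this size carries over to the two-sided maximum.

For $\theta=1/2$, doubling the steps gives two steps of simple random walk. The two terms of \eqref{eq:identity} are then $\pi/2-2$ and $1/2$. Their sum is positive but the first is negative, so the term-by-term proof of Theorem \ref{thm:sharp}(a) does not extend to all symmetric summands.
}
\end{example}

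Two questions remain open. Does $\sE M_n\leq\frac\pi2\sE|S_n|$ hold for all symmetric summands, including short walks and unequal distributions? Does it hold without symmetry? I know of no counterexample to either statement. By Theorem \ref{thm:centered}, the best constants lie in $[\pi/2,\,5/3]$ and $[\pi/2,\,23/12]$, respectively.

\section*{References}

\begin{description}
\item Choi, K. P. and Klass, M. J. (1997). Some best possible prophet inequalities for convex functions of sums of independent variates and unordered martingale difference sequences. {\em Ann. Probab.} {\bf 25}, 803--811.

\item Doob, J. L. (1953). {\em Stochastic Processes}. Wiley, New York.

\item Graversen, S. E. and Peskir, G. (1998). Extremal problems in the maximal inequalities of Khintchine. {\em Math. Proc. Cambridge Philos. Soc.} {\bf 123}, 169--177.

\item Haagerup, U. (1981). The best constants in the Khintchine inequality. {\em Studia Math.} {\bf 70}, 231--283.

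\item Kac, M. (1954). Toeplitz matrices, translation kernels and a related problem in probability theory. {\em Duke Math. J.} {\bf 21}, 501--509.

\item Klass, M. J. (1989). Maximizing $E\max_{1\leq k\leq n}S_k^+/ES_n^+$: a prophet inequality for sums of i.i.d.\ mean zero variates. {\em Ann. Probab.} {\bf 17}, 1243--1247.

\item Peskir, G. L\'evy--Khintchine inequalities, multiple reflection, and Brownian motion. Preprint.

\item Sparre Andersen, E. (1954). On the fluctuations of sums of random variables II. {\em Math. Scand.} {\bf 2}, 195--223.

\item Wintner, A. (1938). {\em Asymptotic Distributions and Infinite Convolutions}. Edwards Brothers, Ann Arbor.
\end{description}

\end{document}
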